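\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\med}{\mathrm{m}}
\newcommand{\Xmax}{\overline{X}_{\infty}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Predicting the time of the ultimate supremum of a L\'evy process by two-sided reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\theta$ be the time of the ultimate supremum of a L\'evy process drifting to $-\infty$. Baurdoux and van Schaik showed that, when $\theta$ has finite mean, a stopping time closest to $\theta$ in $L^1$ is the first passage time over a fixed level of the process reflected in its supremum. They also described the pasting of the value function at that level. We give a short proof of their theorem. We add a second reflecting barrier and place it where the long-run mean of the running cost is zero. One application of optional stopping then yields the value function. Neither the general theory of optimal stopping nor Wiener--Hopf or excursion theory is needed. The proof also identifies the optimal level as the median of an explicit random variable.
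\end{abstract}

\noindent
{\footnotesize Keywords: L\'evy processes, optimal prediction, optimal stopping, two-sided reflection.}

\noindent
{\footnotesize Mathematics Subject Classification (2020): 60G40, 60G51, 62M20}

\section{Introduction}

This paper concerns the optimal prediction problem
\begin{equation}\label{problem}
\inf_\tau \E[|\theta-\tau|],
\end{equation}
where $\theta$ is the time of the ultimate supremum of a L\'evy process $X$ drifting to $-\infty$ and $\tau$ ranges over the stopping times of $X$. By an identity going back to \cite{Urusov,DuToit}, this is an optimal stopping problem for the process $Y$ obtained by reflecting $X$ in its supremum. The running cost is $2F(Y_t)-1$, where $F$ is the distribution function of the ultimate supremum.

The problem was solved by Baurdoux and van Schaik \cite{BvS}. Their main theorem says that one should stop when $Y$ first reaches a level $y^*$, and it relates smooth pasting at $y^*$ to the regularity of $X$. Their proof is built on the Snell envelope. It uses the process conditioned to stay positive to show that the value is finite, and an auxiliary stopping problem to show that $y^*$ is finite. Wiener--Hopf theory and Vigon's equation give the continuity of $F$, and an excursion estimate separates $y^*$ from the median of $F$. Related prediction problems have since been solved for processes with one-sided jumps, see \cite{BKO,CPvS}.

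We replace these steps by one comparison. Let $Z$ be the process $Y$ with an extra reflecting barrier at $b>0$. Then $Z\le Y$, and the two agree until $Y$ reaches $b$. As $Z$ forgets its starting point after an integrable time, its running cost has a long-run mean $g(b)$, and a martingale argument gives
\[
\text{expected cost of } \tau \ \ge\ g(b)\,\E[\tau]+v_b(y).
\]
Here $y$ is the starting point and $v_b$ is an explicit function. Equality holds when $\tau$ is the first passage time over $b$. If $b$ is a zero of $g$, the right-hand side does not depend on $\tau$, so the problem is solved. The same inequality with other values of $b$ identifies the stopping region, gives the equation for $y^*$ in \cite{BvS}, and settles the case $\E[\theta]=\infty$. Beyond the Markov property and optional stopping, we use two textbook facts about L\'evy processes.

Several ingredients have a history. The formula defining $Z$ is the one for the two-sided Skorokhod map in \cite[Remark 1.5]{KLRS}. Finding the stationary law of $Z$ by time reversal is classical, see \cite{Siegmund,AAGP}, and our martingale is the usual one attached to Poisson's equation. Characterising a threshold through the process reflected or restarted at it is familiar from singular control \cite{KS,NY,MO} and from the theory of the Gittins index \cite{KV}. The closest general method for stopping with running costs that we know is that of Christensen and Sohr \cite{CS}. There too the threshold is the root of an auxiliary function, which for L\'evy processes is built from the ladder heights. Finally, the two limiting arguments for the pasting properties are those of \cite{BvS}, applied to our formula for the value function. We have not seen the comparison with $Z$ used for (\ref{problem}), nor the resulting formula for $y^*$.

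Section \ref{sec_prel} fixes notation and states one lemma on $F$, which is proved in the Appendix. The theorem is stated in Section \ref{sec_main} and proved in Section \ref{sec_proof}. Sections \ref{sec_inf} and \ref{sec_sn} are not needed for the proof. They treat the case $\E[\theta]=\infty$ and the spectrally negative case.

\section{Preliminaries}\label{sec_prel}

Throughout, $X$ is a L\'evy process with $X_0=0$ which \emph{drifts to $-\infty$ and is not compound Poisson}. Stopping times refer to its augmented natural filtration $(\mathcal F_t)_{t\ge0}$. We write $\overline X_t$ and $\underline X_t$ for the supremum and infimum of $X$ over $[0,t]$, and $F$ for the distribution function of $\Xmax<\infty$. Put
\[
\tau^+(x)=\inf\{t>0\mid X_t>x\},\qquad \tau^-(x)=\inf\{t>0\mid X_t<x\}.
\]
By Blumenthal's law, either $\tau^-(0)=0$ a.s.\ or $\tau^-(0)>0$ a.s. Accordingly, $X$ is called regular or irregular downwards.

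The two facts we quote are Proposition I.15 and Lemma II.2 in \cite{Bertoin}.
\begin{itemize}
\item[(F1)] The potential measure of $X$ has no atoms: for each $x\in\mathbb R$ we have $\P(X_t=x)=0$ for Lebesgue-almost every $t$.
\item[(F2)] For fixed $t>0$, the reversed process $(X_t-X_{(t-s)-})_{0\le s\le t}$ has the same law as $(X_s)_{0\le s\le t}$.
\end{itemize}

For $y\ge0$ and $b>0$ let $Y^y_t=(y\vee\overline X_t)-X_t$ and
\[
\sigma(y,b)=\inf\{t\ge0\mid Y^y_t\ge b\},\qquad \sigma_+(y)=\inf\{t>0\mid Y^y_t>y\}.
\]
These times are integrable. Indeed, choose $t_0$ with $\P(X_{t_0}\le-b)>0$. Then $\sigma(y,b)\le Nt_0$, where $N$ is the first $n\ge1$ with $X_{nt_0}-X_{(n-1)t_0}\le-b$, and $N$ is geometrically distributed. Also $\sigma_+(y)\le\sigma(y,y+1)$.

\begin{lemma}\label{lem_F}
The function $F$ is continuous on $[0,\infty)$. If $X$ is irregular downwards, then $F(0)=0$ and $F$ is strictly increasing on $[0,\infty)$.
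\end{lemma}

\section{Predicting the time of the ultimate supremum}\label{sec_main}

Let $\theta=\inf\{t\ge0\mid\overline X_t=\Xmax\}$ and $f=2F-1$. For $y\ge0$ define
\begin{equation}\label{def_V}
J(y,\tau)=\E\left[\int_0^\tau f(Y^y_t)\dd t\right],\qquad V(y)=\inf_\tau J(y,\tau),
\end{equation}
where the infimum is over integrable stopping times. We first recall the reduction of \cite{Urusov,DuToit,BvS}, with its proof.

\begin{prop}\label{prop_red}
For every integrable stopping time $\tau$ we have $\E[|\theta-\tau|-\theta]=J(0,\tau)$. If $\E[\theta]<\infty$ and $\E[\tau]=\infty$, then $\E[|\theta-\tau|]=\infty$ and $J(y,\tau)=\infty$ for all $y\ge 0$.
\end{prop}

\begin{proof}
We have $\theta>t$ exactly when $\sup_{s\ge0}(X_{t+s}-X_t)>Y^0_t$, so $\P(\theta>t\mid\mathcal F_t)=1-F(Y^0_t)$. The first claim now follows from $|\theta-\tau|-\theta=\int_0^\tau(1-2\cdot\mathbf 1_{\{\theta>t\}})\dd t$ and Fubini's theorem. For the second, note that $|\theta-\tau|\ge\tau-\theta$, and that $Y^y\ge Y^0$ gives $J(y,\tau)\ge\E[\tau]-2\E[\theta]$.
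\end{proof}

So if $\E[\theta]<\infty$, as is assumed in the main theorem of \cite{BvS}, the restriction to integrable $\tau$ in (\ref{def_V}) makes no difference, and (\ref{problem}) equals $\E[\theta]+V(0)$.

Let $\med=\inf\{z\ge0\mid F(z)\ge1/2\}$ be the lower median of $\Xmax$. If $\med=0$ then $f\ge0$ on $[0,\infty)$ and $\tau=0$ is optimal. To describe the solution when $\med>0$, define for $b>0$
\begin{equation}\label{def_g}
R_b=\sup_{s\ge0}\big[(-X_s)\wedge(b-\overline X_s)\big],\qquad g(b)=\E[f(R_b)].
\end{equation}

\begin{theorem}\label{thm_main}
Suppose $\med>0$. Then $g$ has a smallest zero $y^*$, and $\med<y^*<\infty$. For every $y\ge0$ the infimum in (\ref{def_V}) is attained by
\[
\tau^*=\inf\{t\ge0\mid V(Y^y_t)=0\}=\inf\{t\ge0\mid Y^y_t\ge y^*\}.
\]
The function $V$ is finite, non-decreasing and continuous, and the following hold.
\begin{itemize}
\item[(i)] If $X$ is regular downwards and $F$ is Lipschitz continuous on $[0,\infty)$, then $V'_-(y^*)=V'_+(y^*)=0$.
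\item[(ii)] If $X$ is irregular downwards, then $y^*$ is the only solution $y>0$ of
\begin{equation}\label{root}
\E\left[\int_0^{\sigma_+(y)}\big(2F(Y^y_u)-1\big)\dd u\right]=0.
\end{equation}
If moreover $F'$ exists and is positive on $(0,\infty)$, then smooth pasting fails:
\begin{equation}\label{kink}
\liminf_{\eps\downarrow0}\frac{V(y^*)-V(y^*-\eps)}{\eps}>0=V'_+(y^*).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
This is the main theorem of \cite{BvS} with three additions: $y^*$ is identified through $g$, the inequality $y^*>\med$ holds in all cases, and $\theta$ need not have finite mean. In \cite{BvS} the conclusion (\ref{kink}) is written as $V'_-(y^*)>V'_+(y^*)=0$, and what is proved there is the bound on the lower limit stated here. We also show that this lower limit is a limit if $F$ is in addition Lipschitz continuous.
\end{remark}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

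Fix $b>0$ and write $\sigma_b=\sigma(0,b)$ and $I_{r,t}=\inf_{r\le u\le t}X_u$. For $y\ge0$ define
\begin{equation}\label{def_Z}
Z^y_t=\Big(\big[y\wedge(b+I_{0,t})\big]\vee\sup_{0\le r\le t}\big[X_r\wedge(b+I_{r,t})\big]\Big)-X_t.
\end{equation}
This is $y-X$ reflected at $0$ and at $b$, but everything we need will be read off from the formula.

\begin{lemma}\label{lem_Z}
For all $y,t\ge0$ we have the following.
\begin{itemize}
\item[(a)] $0\le Z^y_t\le Y^y_t\wedge b$, and $Z^y_t=Y^y_t\wedge b$ if $Y^y\le b$ on $[0,t)$.
\item[(b)] The map $y\mapsto Z^y_t$ is non-decreasing and $1$-Lipschitz, and $Z^y_t=Z^b_t$ if $y\ge b+\underline X_t$.
\item[(c)] $Z^y$ is a right-continuous, time-homogeneous Markov process with respect to $(\mathcal F_t)$, and $Z^y_t=Z^b_t$ if $t\ge\sigma_b$.
\item[(d)] $|\E[f(Z^y_t)]-g(b)|\le2\P(\sigma_b>t)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Taking $r=t$ gives $Z^y_t\ge0$. Replacing every $I_{r,t}$ in (\ref{def_Z}) by the larger number $X_t$ turns the right-hand side into $Y^y_t\wedge b$. If $Y^y\le b$ on $[0,t)$, then $y\vee X_r\le b+X_u$ for $r\le u<t$, so this replacement changes nothing.

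(b) Only the first bracket in (\ref{def_Z}) involves $y$, and $I_{0,t}=\underline X_t\le0$.

(c) For $r\le s\le t$ we have $I_{r,t}=I_{r,s}\wedge I_{s,t}$. Since minima distribute over suprema,
\begin{equation}\label{flow}
Z^y_t+X_t=\big[(Z^y_s+X_s)\wedge(b+I_{s,t})\big]\vee\sup_{s\le r\le t}\big[X_r\wedge(b+I_{r,t})\big].
\end{equation}
Thus $Z^y_{s+\cdot}$ is given by (\ref{def_Z}) with starting point $Z^y_s$ and driving path $X_{s+\cdot}-X_s$. This proves the Markov property. Letting $t\downarrow s$ in (\ref{flow}) gives right continuity. By (a) we have $Z^0_{\sigma_b}=b$. Hence $Z^y_{\sigma_b}=b$ for all $y$ by (a) and (b), and by (\ref{flow}) these processes agree from then on.

(d) Formula (\ref{def_Z}) expresses $Z^y_t$ through the increments $X_t-X_r$, $r\le t$. Put $s=t-r$ and apply (F2). This shows that $Z^y_t$ has the law of
\begin{equation}\label{reversed}
\big[(y-X_t)\wedge(b-\overline X_t)\big]\vee\sup_{0\le s\le t}A_s,\qquad\text{where } A_s=(-X_s)\wedge(b-\overline X_s).
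\end{equation}
(Reversal produces $A_{s-}$ in place of $A_s$. The supremum is the same, as a.s.\ there is no jump at $t$.) At time $\sigma_b$ we have $\overline X-X\ge b$, so $A_{\sigma_b}=b-\overline X_{\sigma_b}$. This is at least $b-\overline X_s$ for every $s\ge\sigma_b$. Therefore (\ref{reversed}) equals $\sup_{s\ge0}A_s=R_b$ on $\{\sigma_b\le t\}$. It remains to use $|f|\le1$.
\end{proof}

Now define
\begin{equation}\label{def_v}
v_b(y)=\E\left[\int_0^\infty\big(f(Z^y_t)-f(Z^b_t)\big)\dd t\right].
\end{equation}
The integrand vanishes for $t\ge\sigma_b$, and $\E[\sigma_b]<\infty$. By Lemmas \ref{lem_F} and \ref{lem_Z}(b) and dominated convergence, $v_b$ is bounded, continuous and non-decreasing, and it vanishes on $[b,\infty)$. In particular $v_b\le0$. The next lemma is the main step.

\begin{lemma}\label{lem_key}
For all $b>0$, $y\ge0$ and integrable stopping times $\tau$,
\begin{equation}\label{key}
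J(y,\tau)\ge g(b)\,\E[\tau]+v_b(y).
\end{equation}
Equality holds for $\tau=\sigma(y,b)$, and also for $\tau=\sigma_+(b)$ when $y=b$.
\end{lemma}

\begin{proof}
Let $h(y)=\int_0^\infty\big(\E[f(Z^y_t)]-g(b)\big)\dd t$. The integral converges absolutely by Lemma \ref{lem_Z}(d), and $h=v_b+h(b)$. So $h$ is bounded and continuous. By the Markov property,
\[
N_t:=h(Z^y_t)+\int_0^t\big(f(Z^y_u)-g(b)\big)\dd u=\int_0^\infty\E\big[f(Z^y_u)-g(b)\mid\mathcal F_t\big]\dd u.
\]
Hence $N$ is a right-continuous martingale with $N_0=h(y)$. As $|N_t|\le\sup|h|+2t$, optional stopping applies to every integrable $\tau$ and gives
\[
\E\left[\int_0^\tau f(Z^y_t)\dd t\right]=g(b)\,\E[\tau]+v_b(y)-\E[v_b(Z^y_\tau)].
\]
Now (\ref{key}) follows from $f(Y^y)\ge f(Z^y)$ and $v_b\le0$. For the two stopping times named, $Y^y\le b$ on $[0,\tau)$ and $Y^y_\tau\ge b$. By Lemma \ref{lem_Z}(a), $Z^y=Y^y$ on $[0,\tau)$ and $Z^y_\tau=b$, so equality holds.
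\end{proof}

It remains to find a zero of $g$.

\begin{lemma}\label{lem_g}
The function $g$ is continuous and non-decreasing, and $g(b)\to1$ as $b\to\infty$. It is strictly increasing if $X$ is irregular downwards. If $\med>0$, then $g(\med)<0$.
\end{lemma}

\begin{proof}
By (\ref{def_g}), $R_b$ is non-decreasing and $1$-Lipschitz in $b$. Considering $s=0$ and $s\to\infty$, we also see that
\[
(b-\Xmax)^+\le R_b\le b.
\]
With Lemma \ref{lem_F} this proves the first sentence. These bounds also give $R_{b+2\delta}\ge b+\delta$ on $\{\Xmax\le\delta\}$, so for $\delta>0$
\[
g(b+2\delta)-g(b)\ge F(\delta)\big(f(b+\delta)-f(b)\big).
\]
By Lemma \ref{lem_F} this is positive if $X$ is irregular downwards.

Let $\med>0$. Then $f<0$ on $[0,\med)$ and $f(\med)=0$, so it is enough to show that $\P(R_\med<\med)>0$. Put $T=\tau^-(-\med/2)$. If $X\le0$ on $[0,T)$ almost surely, then restarting $X$ repeatedly at $T$ would give $\Xmax=0$ a.s., contrary to $\med>0$. So with positive probability $X_s>0$ for some $s<T$. On this event, splitting the supremum in (\ref{def_g}) at $s$ gives $R_\med\le(\med/2)\vee(\med-X_s)<\med$.
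\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemma \ref{lem_g}, $g$ has a smallest zero $y^*\in(\med,\infty)$, and $g<0$ on $(0,y^*)$. Lemma \ref{lem_key} with $b=y^*$ says that $J(y,\tau)\ge v_{y^*}(y)$ for all $\tau$, with equality for $\tau=\sigma(y,y^*)$. So $\sigma(y,y^*)$ is optimal and
\[
V=v_{y^*}.
\]
In particular, $V$ is finite, continuous and non-decreasing, and it vanishes on $[y^*,\infty)$. If $y<y^*$, take $b\in(y,y^*)$. Then $\sigma(y,b)>0$, and Lemma \ref{lem_key} gives
\[
V(y)\le g(b)\,\E[\sigma(y,b)]+v_b(y)<0.
\]
Hence $\{V=0\}=[y^*,\infty)$, and the two expressions for $\tau^*$ agree.

We turn to (i) and (ii). Clearly $V'_+(y^*)=0$. Take $b=y^*$ in (\ref{def_Z}). By (\ref{def_v}),
\begin{equation}\label{quot}
\frac{V(y^*)-V(y^*-\eps)}{\eps}=\E\left[\int_0^\infty D_\eps(t)\dd t\right],\qquad D_\eps(t)=\frac{f(Z^{y^*}_t)-f(Z^{y^*-\eps}_t)}{\eps}\ge0.
\end{equation}
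If $f$ has Lipschitz constant $C$ on $[0,\infty)$, then $D_\eps(t)\le C\mathbf 1_{\{t<\sigma_{y^*}\}}$ by Lemma \ref{lem_Z}(b) and (c), so dominated convergence applies to (\ref{quot}).

(i) Almost surely $\underline X_t<0$ for all $t>0$. By Lemma \ref{lem_Z}(b), $D_\eps(t)=0$ as soon as $\eps\le-\underline X_t$. Hence (\ref{quot}) tends to $0$ as $\eps\downarrow0$.

(ii) For $y>0$ the time $\eta(y)=\tau^-(0)\wedge\tau^+(y/2)$ is a.s.\ positive, and
\begin{equation}\label{free}
Y^z_t=z-X_t\le y\qquad\text{for } t<\eta(y)\text{ and } z\in[y/2,y].
\end{equation}
In particular $\sigma_+(y)\ge\eta(y)>0$. By Lemma \ref{lem_key} with $b=y$, the left-hand side of (\ref{root}) equals $g(y)\,\E[\sigma_+(y)]$. Since $g$ is strictly increasing, it vanishes only at $y=y^*$.

Now let $F'$ exist and be positive on $(0,\infty)$. By (\ref{free}) and Lemma \ref{lem_Z}(a), $Z^z_t=z-X_t$ for $t<\eta(y^*)$ and $z\in[y^*/2,y^*]$. For such $t$ we get $D_\eps(t)\to2F'(y^*-X_t)>0$, and Fatou's lemma in (\ref{quot}) gives (\ref{kink}). In fact $D_\eps(t)$ converges for every $t$, because $z\mapsto Z^z_t$ is non-negative, non-decreasing and piecewise linear. So if $F$ is also Lipschitz continuous, the lower limit in (\ref{kink}) is a limit.
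\end{proof}

\begin{remark}
The level $y^*$ is itself a median. For $x\ge0$, right continuity and (\ref{def_g}) show that
\begin{equation}\label{exit}
R_b>x\quad\Longleftrightarrow\quad x+\overline X_{\tau^-(-x)}<b.
\end{equation}
Let $S$ be a copy of $\Xmax$ independent of $X$, so that $g(b)=2\P(S\le R_b)-1$. By Lemma \ref{lem_F} we have $\P(S=R_b)=0$: the only possible atom of $S$ is $0$, and if it is present then $X$ is regular downwards and $R_b>0$ a.s. Hence $g(b)=2\P(Q<b)-1$, where
\[
Q=S+\overline X_{\tau^-(-S)}.
\]
As $g$ is continuous, $y^*$ is the lower median of $Q$. In particular, $y^*$ is at most the median of the sum of two independent copies of $\Xmax$.
\end{remark}

\section{When $\theta$ has infinite mean}\label{sec_inf}

Lemma \ref{lem_key} also gives a short proof of the second result of \cite{BvS}.

\begin{prop}
If $\E[\theta]=\infty$, then $\E[|\theta-\tau|]=\infty$ for every stopping time $\tau$.
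\end{prop}

\begin{proof}
Suppose $\E[|\theta-\tau|]<\infty$. Choose $b$ with $g(b)>0$ and let $\tau_n=\tau\wedge n$. Since $|\theta-\tau_n|-\theta\le|\theta-\tau|$, Lemma \ref{lem_key} and Proposition \ref{prop_red} give
\[
g(b)\,\E[\tau_n]+v_b(0)\le J(0,\tau_n)\le\E[|\theta-\tau|].
\]
Letting $n\to\infty$ shows that $\E[\tau]<\infty$, and therefore $\E[\theta]<\infty$.
\end{proof}

For this case the criterion $\E[|\theta-\tau|-\theta]$ of \cite{GHP} is suggested in \cite{BvS}. By Proposition \ref{prop_red} and Theorem \ref{thm_main}, when $\med>0$ it is minimised over integrable stopping times by $\sigma(0,y^*)$, whether or not $\E[\theta]$ is finite.

\section{Spectrally negative L\'evy processes}\label{sec_sn}

Suppose that $X$ has no positive jumps and is not monotone, and let $W$ be its scale function. Then $F(x)=1-e^{-\Phi x}$ for some $\Phi>0$, and $\P(\tau^+(b-x)<\tau^-(-x))=W(x)/W(b)$ for $0\le x<b$, see \cite[Chapter 8]{Kyprianou}. As $W$ is continuous on $(0,\infty)$, (\ref{exit}) gives $\P(R_b\le x)=W(x)/W(b)$ for $0\le x\le b$. Therefore
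\[
g(b)=\frac1{W(b)}\int_{[0,b]}\big(1-2e^{-\Phi x}\big)\,W(\mathrm dx),
\]
and $g(y^*)=0$ is the equation derived in \cite{BvS} from the pasting conditions. For Brownian motion with negative drift, $W(x)$ is a multiple of $e^{\Phi x}-1$ and the equation becomes $e^{\Phi y^*}=1+2\Phi y^*$.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem_F}]
Let $x>0$ and let $S$ be a copy of $\Xmax$ independent of $X$. On $\{\overline X_t<\Xmax\}$ we have $\Xmax=X_t+\sup_{s\ge0}(X_{t+s}-X_t)$, so
\[
\P(\overline X_t<x=\Xmax)\le\P(X_t+S=x).
\]
By (F1) and Fubini's theorem the right-hand side vanishes for almost every $t$. Letting $t\downarrow0$ through such values gives $\P(\Xmax=x)=0$. So $F$ is continuous on $[0,\infty)$.

Let $X$ be irregular downwards. On $\{\Xmax=0\}$ it vanishes throughout the non-empty interval $[0,\tau^-(0))$, so $F(0)=0$ by (F1). We must show that the support $\Sigma$ of the law of $\Xmax$ is $[0,\infty)$. For $z>0$, on the event $\{\Xmax>z\}=\{\tau^+(z)<\infty\}$ we have
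\[
\Xmax=X_{\tau^+(z)}+S_z\qquad\text{and}\qquad z\le X_{\tau^+(z)}\le\Xmax,
\]
where $S_z$ has distribution function $F$ given $\mathcal F_{\tau^+(z)}$.

If $x=\min\Sigma$ were positive, taking $z=x/2$ would give $\Xmax\ge3x/2$ a.s., which is absurd. So $0\in\Sigma$. As $0$ is not an atom, $\Sigma$ contains arbitrarily small positive numbers.

Next let $x,x'\in\Sigma$, $0<\eps<x$ and $z=x-\eps$. With positive probability $z<\Xmax\le x+\eps$, and hence $|X_{\tau^+(z)}-x|\le\eps$. Given this last event, $|S_z-x'|\le\eps$ with positive probability. As $\eps$ is arbitrary, $x+x'\in\Sigma$. So $\Sigma$ is a closed set which is stable under addition and has arbitrarily small positive elements. Hence $\Sigma=[0,\infty)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAGP} L. N. Andersen, S. Asmussen, P. W. Glynn and M. Pihlsg{\aa}rd (2015). L\'evy processes with two-sided reflection. In \emph{L\'evy Matters V}, Springer, 67--182.

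\bibitem{BKO} E. J. Baurdoux, A. E. Kyprianou and C. Ott (2016). Optimal prediction for positive self-similar Markov processes. \emph{Electron. J. Probab.} 21, no. 48.

\bibitem{BvS} E. J. Baurdoux and K. van Schaik (2014). Predicting the time at which a L\'evy process attains its ultimate supremum. \emph{Acta Appl. Math.} 134, 21--44. arXiv:1207.4736.

\bibitem{Bertoin} J. Bertoin (1996). \emph{L\'evy Processes}. Cambridge University Press.

\bibitem{CPvS} M. B. Carvajal Pinto and K. van Schaik (2019). Optimally stopping at a given distance from the ultimate supremum of a spectrally negative L\'evy process. arXiv:1904.11911.

\bibitem{CS} S. Christensen and T. Sohr (2020). General optimal stopping with linear costs. arXiv:2001.09470.

\bibitem{DuToit} J. du Toit and G. Peskir (2008). Predicting the time of the ultimate maximum for Brownian motion with drift. In \emph{Mathematical Control Theory and Finance}, Springer, 95--112.

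\bibitem{GHP} K. Glover, H. Hulley and G. Peskir (2013). Three-dimensional Brownian motion and the golden ratio rule. \emph{Ann. Appl. Probab.} 23, 895--922.

\bibitem{KS} I. Karatzas and S. E. Shreve (1984). Connections between optimal stopping and singular stochastic control I. Monotone follower problems. \emph{SIAM J. Control Optim.} 22, 856--877.

\bibitem{KV} M. N. Katehakis and A. F. Veinott (1987). The multi-armed bandit problem: decomposition and computation. \emph{Math. Oper. Res.} 12, 262--268.

\bibitem{KLRS} \L. Kruk, J. Lehoczky, K. Ramanan and S. Shreve (2007). An explicit formula for the Skorokhod map on $[0,a]$. \emph{Ann. Probab.} 35, 1740--1768.

\bibitem{Kyprianou} A. E. Kyprianou (2006). \emph{Introductory Lectures on Fluctuations of L\'evy Processes with Applications}. Springer.

\bibitem{MO} E. Mordecki and F. Oli\'u (2024). Two sided long-time optimization singular control problems for L\'evy processes and Dynkin's games. arXiv:2403.05731.

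\bibitem{NY} K. Noba and K. Yamazaki (2020). On singular control for L\'evy processes. arXiv:2008.03021.

\bibitem{Siegmund} D. Siegmund (1976). The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. \emph{Ann. Probab.} 4, 914--924.

\bibitem{Urusov} M. A. Urusov (2005). On a property of the moment at which Brownian motion attains its maximum and some optimal stopping problems. \emph{Theory Probab. Appl.} 49, 169--176.

\end{thebibliography}

\end{document}
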